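\documentclass[10pt]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\numberwithin{equation}{section}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\jv}{\langle v\rangle}

\begin{document}

\title{A short proof of nonlinear instability for Vlasov-Maxwell systems\\ in the classical and quasineutral limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Han-Kwan and Nguyen: near a Penrose unstable homogeneous equilibrium, the relativistic Vlasov-Maxwell system with speed of light $1/\eps$ amplifies certain perturbations of size $\eps^p$ to size one, in every negative Sobolev norm, in a time $\mathcal{O}(|\log\eps|)$. The proof combines one energy inequality with one identity for the Laplace transform of the density. It needs no approximate solution, no semigroup bound and no most unstable eigenvalue, and it removes the positivity condition on the equilibrium. The failure of the quasineutral limit follows by scaling.
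\end{abstract}

\section{Introduction}

We consider electrons moving in a fixed uniform background of ions, as modelled by the relativistic Vlasov-Maxwell system
\begin{equation}\label{clVM}
\left\{\begin{aligned}
\partial_s f^\eps+\hat v\cdot\nabla_y f^\eps+(E^\eps+\eps\hat v\times B^\eps)\cdot\nabla_v f^\eps&=0,\\
\eps\partial_s B^\eps+\nabla_y\times E^\eps=0,\qquad \nabla_y\cdot E^\eps&=\rho^\eps-1,\\
-\eps\partial_s E^\eps+\nabla_y\times B^\eps=\eps j^\eps,\qquad \nabla_y\cdot B^\eps&=0.
\end{aligned}\right.
\end{equation}
Here $s\ge0$, $y\in\T^3=\R^3/\Z^3$, $v\in\R^3$, the speed of light is $1/\eps$, and
\[
\hat v=\frac{v}{\sqrt{1+\eps^2|v|^2}},\qquad \rho^\eps=\int_{\R^3}f^\eps\,dv,\qquad j^\eps=\int_{\R^3}\hat v f^\eps\,dv.
\]
In the \emph{classical limit} $\eps\to0$, solutions converge on bounded time intervals to those of the Vlasov-Poisson system, as shown by Asano-Ukai \cite{AU}, Degond \cite{Deg} and Schaeffer \cite{Sch}. Han-Kwan and Nguyen \cite{HKN} proved that the instabilities of the limit system are felt by \eqref{clVM} after a time of order $|\log\eps|$. Our purpose is to give a simpler proof of their theorem.

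\bigskip

A second singular regime is the \emph{quasineutral limit} $\eps\to0$ of
\begin{equation}\label{qnVM}
\left\{\begin{aligned}
\partial_t f_\eps+\hat v\cdot\nabla_x f_\eps+(E_\eps+\hat v\times B_\eps)\cdot\nabla_v f_\eps&=0,\\
\partial_t B_\eps+\nabla_x\times E_\eps=0,\qquad \eps^2\nabla_x\cdot E_\eps&=\rho_\eps-1,\\
-\eps^2\partial_t E_\eps+\nabla_x\times B_\eps=j_\eps,\qquad \nabla_x\cdot B_\eps&=0,
\end{aligned}\right.
\end{equation}
where $x\in\T^3$, the moments $\rho_\eps,j_\eps$ are defined as above, and $\eps$ now plays the role of the Debye length. For cold electrons this limit was justified by Brenier, Mauser and Puel \cite{BMP} and by Puel and Saint-Raymond \cite{PSR}. Up to the spatial period, the two systems are related by
\begin{equation}\label{scaling}
f_\eps(t,x,v)=f^\eps\Big(\frac t\eps,\frac x\eps,v\Big),\qquad (\eps E_\eps,B_\eps)(t,x)=(E^\eps,B^\eps)\Big(\frac t\eps,\frac x\eps\Big).
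\end{equation}
An instability of \eqref{clVM} thus makes the quasineutral limit fail in a vanishing time \cite{HKN}.

\bigskip

For the Vlasov-Poisson system, the passage from the linear criterion of Penrose \cite{Pen} to nonlinear instability is due to Guo and Strauss \cite{GS}. Han-Kwan and Hauray \cite{HKH} obtained instability in weak norms by the method of Grenier \cite{Gre}. Measure-valued equilibria have since been treated by Baradat \cite{Bar} and by Baradat, Ertzbischoff and Han-Kwan \cite{BEH}. The theory of \cite{BEH} concerns forces that are one derivative smoother than the moments of $f$, a gain that the Maxwell equations do not provide directly.

For \eqref{clVM}, the only proof we know is the original one \cite{HKN}, which also follows Grenier. It selects an eigenvalue of maximal real part and derives a nearly sharp bound on the linearized semigroup from resolvent estimates. It then builds an approximate solution to high order, solving an auxiliary wave problem at each order, and finally estimates the distance to a true solution.

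\bigskip

We work with the true solution throughout, and use two estimates.
\begin{itemize}
\item In a suitable norm, the perturbation grows at most at an arbitrarily small exponential rate, except for one forcing term. This term is the product of the low frequencies of the density and of the current.
\item The Laplace transform of the density over $[0,T]$ obeys an explicit identity. Used at a zero of the dispersion function, and then along a vertical line to the left of that zero, it bounds the initial amplitude and the low frequencies of the density by the state at the \emph{final} time $T$.
\end{itemize}
Together they show that the perturbation, as long as it is small, decays exponentially backward in time. Hence it reaches a fixed size in logarithmic time, and the forcing term must then have become of order one. We never have to find the actual rate of growth, which is why any unstable zero will do.

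\bigskip

Several ingredients are borrowed. The shift of the distribution function by the vector potential comes from \cite{HKN}, where it is related to \cite{NS}. The wave energy with a mass term and the triangular structure of the Sobolev estimates appear in the work of Han-Kwan, Nguyen and Rousset \cite{HKNR} on stable radial equilibria. Estimating the density in $L^2$ in time by means of the dispersion function is customary in Landau damping \cite{MV,HKNR}, and the use of Plancherel's theorem on a line that avoids the spectrum goes back at least to Agmon and Nirenberg \cite{AN}. The principle that a weak norm governs the growth of strong norms is that of Guo and Strauss \cite{GS2} and Bardos, Guo and Strauss \cite{BGS}.

\section{Main results}

With $\jv=\sqrt{1+|v|^2}$, let $H^n_m$ be the space with norm
\[
\|u\|_{H^n_m}^2=\sum_{|\alpha|+|\beta|\le n}\|\jv^m\partial_y^\alpha\partial_v^\beta u\|_{L^2(\T^3\times\R^3)}^2 .
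\]
By a \emph{normalized equilibrium} we mean a function $\mu(v)\ge0$ in $H^6_5$ such that $\int\mu\,dv=1$ and $\int\hat v\mu\,dv=0$ for all $\eps>0$. A solution is called \emph{smooth} if it is as regular as $\mu$ allows: $(f^\eps-\mu,E^\eps,B^\eps)$ is continuous in time with values in
\[
X^n:=H^n_4\times H^n(\T^3)\times H^n(\T^3)
\]
for every $n\ge5$ such that $\nabla\mu\in H^n_4$. Such solutions are classical, and they are $C^\infty$ if $\mu$ is a Schwartz function.

For $k\in\R^3\setminus\{0\}$ and $\Re\lambda>0$, the dispersion function of $\mu$ is
\begin{equation}\label{disp}
\D(k,\lambda):=1-\frac1{|k|^2}\int_{\R^3}\frac{ik\cdot\nabla\mu}{\lambda+ik\cdot v}\,dv=1+\int_{\R^3}\frac{\mu}{(\lambda+ik\cdot v)^2}\,dv .
\end{equation}

\begin{definition}[Penrose instability criterion]
The criterion holds for $\mu$ if $\D(k_0,\lambda_0)=0$ for some $k_0\in2\pi\Z^3\setminus\{0\}$ and some $\lambda_0$ with $\Re\lambda_0>0$.
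\end{definition}

This is the criterion of \cite{HKN}, where $\lambda_0$ is written as $-ik_0\cdot\omega_0$. The next statement contains the main theorem of that paper.

\begin{theorem}[Instability in the classical limit]\label{t-classical}
Let $\mu$ be a normalized equilibrium for which the Penrose instability criterion holds, and let $m,S,S',p>0$. There are times $s_\eps=\mathcal O(|\log\eps|)$ and smooth solutions $(f^\eps,E^\eps,B^\eps)_{\eps>0}$ of \eqref{clVM} on $[0,s_\eps]$, with $f^\eps\ge0$, such that
\begin{equation}\label{small}
\|\jv^m(f^\eps(0)-\mu)\|_{H^S(\T^3\times\R^3)}+\|(E^\eps,B^\eps)(0)\|_{H^S(\T^3)}\le\eps^p,
\end{equation}
while each of the quantities
\begin{equation}\label{large}
\|f^\eps(s_\eps)-\mu\|_{H^{-S'}(\T^3\times\R^3)},\quad
\|\rho^\eps(s_\eps)-1\|_{H^{-S'}},\quad
\|j^\eps(s_\eps)\|_{H^{-S'}},\quad
\|E^\eps(s_\eps)\|_{H^{-S'}}
\end{equation}
has a positive lower limit as $\eps\to0$. In particular, so does $\|E^\eps(s_\eps)\|_{L^2}$.
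\end{theorem}

\begin{remark}
In \cite{HKN}, $\mu$ is also subject to the $\delta$-condition $\mu>0$, $|\nabla\mu|\le C(1+|v|)\mu$, which keeps $f^\eps$ non-negative when the perturbation is an eigenfunction. Our perturbation is not an eigenfunction, and this condition is not needed. For Vlasov-Poisson it was removed by other means in \cite{Bar,BEH}.
\end{remark}

\begin{remark}
In the proof, the amplitude of the perturbation is independent of $\eps$; see \eqref{escape}. Thus $\mu$ is also nonlinearly unstable for each fixed, sufficiently large speed of light.
\end{remark}

In the quasineutral limit all wave numbers become available, and a weaker assumption suffices. For a unit vector $e$, set $\mu_e(r)=\int_{re+e^\perp}\mu$.

\begin{definition}[Sharp Penrose instability condition]
The condition holds for $\mu$ if some $\mu_e$ has a local minimum on a compact interval $I$, possibly a point, and
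\begin{equation}\label{sharp}
\int_\R\frac{\mu_e(r)-\mu_e(\bar r)}{(r-\bar r)^2}\,dr>0\qquad\text{for all }\bar r\in I.
\end{equation}
Here a local minimum on $I$ means that $I$ is a maximal interval on which $\mu_e$ is constant, and that $\mu_e$ is at least this constant near $I$.
\end{definition}

\begin{theorem}[Invalidity of the quasineutral limit]\label{t-quasineutral}
Let $\mu$ be a normalized equilibrium for which the sharp Penrose instability condition holds, and let $m,S,p>0$. There are times $t_\eps=\mathcal O(\eps|\log\eps|)$ and smooth solutions $(f_\eps,E_\eps,B_\eps)_{\eps>0}$ of \eqref{qnVM} on $[0,t_\eps]$, with $f_\eps\ge0$, whose initial data obey \eqref{small}, while each of
\[
\|f_\eps(t_\eps)-\mu\|_{L^2},\qquad \|\rho_\eps(t_\eps)-1\|_{L^2},\qquad \|j_\eps(t_\eps)\|_{L^2},\qquad \eps\|E_\eps(t_\eps)\|_{L^2}
\]
has a positive lower limit as $\eps\to0$.
\end{theorem}

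The two theorems are proved in Sections \ref{s-classical} and \ref{s-quasineutral}.

\section{Instability in the classical limit}\label{s-classical}

Fix any $\psi\in C_c^\infty(\R^3)$ with $0\le\psi\le\mu$ and $\psi\not\equiv0$. For $\eps,\eta\in(0,1]$ we solve \eqref{clVM} with the data
\begin{equation}\label{data}
f^\eps(0)=\mu+\eta h,\qquad E^\eps(0)=\eta\nabla\Delta^{-1}\!\int h\,dv,\qquad B^\eps(0)=0,\qquad h:=\cos(k_0\cdot y)\,\psi(v).
\end{equation}
Note that $f^\eps(0)\ge0$. We use the classical local theory \cite{Wol,Asa,Deg} in the following form; the usual proof is recalled in the appendix.

\begin{lemma}\label{l-local}
The problem \eqref{clVM}, \eqref{data} has a smooth solution, with $f^\eps\ge0$, on an interval $[0,T_{\max})$. If $T_{\max}<\infty$, then $\|(f^\eps-\mu,E^\eps,B^\eps)\|_{X^4}$ is unbounded on this interval.
\end{lemma}

We write $\rho=\rho^\eps-1$, $j=j^\eps$, $E=E^\eps$, $B=B^\eps$ and $F=E+\eps\hat v\times B$. Since $\hat v$ is a gradient in $v$, we have $\nabla_v\cdot F=0$, and so $\partial_s\rho+\nabla\cdot j=0$. Introduce the potentials
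\[
\phi:=-\Delta^{-1}\rho,\qquad a(s):=-\int_0^s(E+\nabla\phi)\,ds'.
\]
By the laws of Gauss and Faraday,
\[
E=-\nabla\phi-\partial_sa,\qquad \nabla\cdot a=0,\qquad \nabla\times a=\eps B .
\]
As in \cite{HKN}, we take as unknown
\[
g:=f^\eps-\mu-a\cdot\nabla\mu,\qquad g(0)=\eta h.
\]
Integration by parts in $v$ gives
\[
\rho=\int g\,dv,\qquad j=\int\hat v g\,dv-\Lambda a,\qquad \Lambda:=\int\mu\,\nabla_v\hat v\,dv .
\]
The matrix $\Lambda$ is symmetric and tends to the identity as $\eps\to0$. We always take $\eps$ so small that its eigenvalues lie in $[\frac12,2]$. Since $\hat v\times(\nabla\times a)=\nabla_y(\hat v\cdot a)-(\hat v\cdot\nabla)a$, the Vlasov and Amp\`ere equations become
\begin{align}
\partial_sg+\hat v\cdot\nabla_yg+F\cdot\nabla_vg&=\nabla\phi\cdot\nabla\mu+G,\label{eq-g}\\
\partial_s^2a-\eps^{-2}\Delta a+\Lambda a&=\int\hat vg\,dv-\nabla\partial_s\phi,\label{eq-a}
\end{align}
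where
\[
G:=-\nabla_y(\hat v\cdot a)\cdot\nabla\mu-F\cdot\nabla_v(a\cdot\nabla\mu).
\]
We shall also read \eqref{eq-g} as the linearized Vlasov-Poisson equation with a source:
\begin{equation}\label{eq-lin}
\partial_sg+v\cdot\nabla_yg-\nabla\phi\cdot\nabla\mu=R,\qquad R:=(v-\hat v)\cdot\nabla_yg-F\cdot\nabla_vg+G .
\end{equation}

The Fourier coefficients in $y$ of a function $u$ are denoted by $u_k$, $k\in2\pi\Z^3$, and $\Pi_K$ is the projection on the modes $0<|k|\le K$. All constants are independent of $\eps$, $\eta$ and time.

\subsection{Linear estimate}

For each $k\neq0$, the function $\D(k,\cdot)$ is holomorphic in $\{\Re\lambda>0\}$. By the second expression in \eqref{disp} and dominated convergence, it tends to $1$ at both ends of every vertical line. Its zeros are therefore at most countable, and we may fix $\sigma\in(0,\Re\lambda_0)$ which is not the real part of a zero for any $k\in2\pi\Z^3\setminus\{0\}$. Then
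\begin{equation}\label{line}
\inf_{\tau\in\R}|\D(k,\sigma+i\tau)|>0\qquad\text{for each }k\in2\pi\Z^3\setminus\{0\}.
\end{equation}

\begin{proposition}[Control by the final state]\label{p-linear}
For every $K$ there is a constant $C_K$ such that, for $0\le T<T_{\max}$,
\begin{equation}\label{linear}
\eta^2+\int_0^Te^{-2\sigma s}\|\Pi_K\rho\|_{L^2}^2\,ds\le C_K\Big(e^{-2\sigma T}\|g(T)\|_{H^0_2}^2+\int_0^Te^{-2\sigma s}\|R\|_{H^0_2}^2\,ds\Big).
\end{equation}
\end{proposition}

\begin{proof}
Let $Q^2$ be the quantity in parentheses, and write $\tilde u(\lambda)=\int_0^Te^{-\lambda s}u(s)\,ds$. For $k\ne0$ and $\Re\lambda>0$, equation \eqref{eq-lin} gives
\[
(\lambda+ik\cdot v)\tilde g_k-\frac{ik\cdot\nabla\mu}{|k|^2}\tilde\rho_k=\eta h_k-e^{-\lambda T}g_k(T)+\tilde R_k .
\]
We divide by $\lambda+ik\cdot v$ and integrate in $v$:
\begin{equation}\label{identity}
\D(k,\lambda)\,\tilde\rho_k(\lambda)=\int\frac{\eta h_k-e^{-\lambda T}g_k(T)+\tilde R_k(\lambda)}{\lambda+ik\cdot v}\,dv .
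\end{equation}
The terms on the right are estimated by the Cauchy-Schwarz inequality:
\[
\Big|\int\frac{u_k\,dv}{\lambda+ik\cdot v}\Big|\le b_k(\lambda)\|u\|_{H^0_2},\qquad b_k(\lambda)^2:=\int\frac{\jv^{-4}\,dv}{|\lambda+ik\cdot v|^2}\le\frac C{(\Re\lambda)^2}.
\]

First take $(k,\lambda)=(k_0,\lambda_0)$, so that the left side of \eqref{identity} vanishes. Since $h_{k_0}=\psi/2$, the coefficient of $\eta$ has real part
\[
\frac{\Re\lambda_0}2\int\frac{\psi\,dv}{|\lambda_0+ik_0\cdot v|^2}>0 .
\]
Using $\Re\lambda_0>\sigma$ and the Cauchy-Schwarz inequality in time, we get
\[
\eta\le Ce^{-T\Re\lambda_0}\|g(T)\|_{H^0_2}+C\int_0^Te^{-s\Re\lambda_0}\|R\|_{H^0_2}\,ds\le CQ .
\]

Next take $\lambda=\sigma+i\tau$ and $0<|k|\le K$. By \eqref{line}, \eqref{identity} and the bound on $\eta$,
\[
|\tilde\rho_k(\sigma+i\tau)|\le C_K\big(b_k(\sigma+i\tau)\,Q+\|\tilde R(\sigma+i\tau)\|_{H^0_2}\big).
\]
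Fubini's theorem gives $\int b_k(\sigma+i\tau)^2d\tau=\frac\pi\sigma\int\jv^{-4}dv<\infty$. We square, integrate in $\tau$, and apply Plancherel's theorem to $\tilde\rho_k$ and $\tilde R$. This yields $\int_0^Te^{-2\sigma s}|\rho_k|^2ds\le C_KQ^2$, and it remains to sum over finitely many $k$.
\end{proof}

\subsection{Energy estimates}

Up to small terms, the couplings in \eqref{eq-g}-\eqref{eq-a} form a chain: $\nabla\phi$ drives $g$, the $y$-derivatives of $g$ drive its $v$-derivatives, and $g$ drives $a$. We weaken each link by a factor $\kappa\in(0,1]$. Set
\[
\|u\|_{n,\kappa}^2:=\sum_{|\alpha|+|\beta|\le n}\kappa^{2|\beta|}\|\jv^4\partial_y^\alpha\partial_v^\beta u\|_{L^2}^2 .
\]
In this subsection, constants denoted by $C_0$ are independent of $\kappa$ and $K$.

\begin{lemma}\label{l-transport}
Let $n\ge4$ and $F=E+\eps\hat v\times B$, with arbitrary fields $E,B\in H^n$. If $\partial_su+\hat v\cdot\nabla_yu+F\cdot\nabla_vu=w$, then
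\[
\frac12\frac d{ds}\|u\|_{n,\kappa}^2\le\big(C_0\kappa+C_\kappa\|(E,B)\|_{H^n}\big)\|u\|_{n,\kappa}^2+\|w\|_{n,\kappa}\|u\|_{n,\kappa}.
\]
\end{lemma}

\begin{proof}
The function $\eps\hat v$ and all derivatives of $\hat v$ of order at least one are bounded uniformly in $\eps\le1$. Apply $\partial=\partial_y^\alpha\partial_v^\beta$ to the equation and integrate against $\kappa^{2|\beta|}\jv^8\partial u$. The field $(\hat v,F)$ is divergence free, so the transport part contributes only through the weight, by at most $C_0\|(E,B)\|_{L^\infty}\|u\|_{n,\kappa}^2$.

Each term of $[\partial,\hat v\cdot\nabla_y]u$ is a bounded function times a derivative of $u$ of order at most $n$, with at most $|\beta|-1$ derivatives in $v$. Hence
\[
\kappa^{|\beta|}\|\jv^4[\partial,\hat v\cdot\nabla_y]u\|_{L^2}\le C_0\kappa\|u\|_{n,\kappa}.
\]
Each term of $[\partial,F\cdot\nabla_v]u$ carries $\ell\ge1$ derivatives on $F$ and at most $n+1-\ell$ on $u$. We use $H^2(\T^3)\subset L^\infty$. If $\ell\le n-2$, we bound the first factor in $L^\infty$. Otherwise $u$ carries at most two derivatives, and we bound the first factor in $L^2_yL^\infty_v$ and the second, with its weight, in $L^\infty_yL^2_v$. In both cases the weighted $L^2$ norm is at most $C_\kappa\|(E,B)\|_{H^n}\|u\|_{n,\kappa}$.
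\end{proof}

We measure the perturbation by the quantity $N\ge0$ defined by
\[
N^2:=\kappa^{-2}\|\nabla\phi\|_{H^4}^2+\|g\|_{4,\kappa}^2+\kappa^2W^2,\qquad
W^2:=\|\partial_sa\|_{H^4}^2+\eps^{-2}\|\nabla a\|_{H^4}^2+(\Lambda a,a)_{H^4}.
\]
The solution is continuous in $X^5$, hence $C^1$ in $X^4$, so $N^2$ is $C^1$ in time. As $a$ and $\partial_sa$ vanish at $s=0$, the value $N(0)$ is a fixed positive multiple of $\eta$. Moreover $\|\nabla a\|_{H^4}=\eps\|B\|_{H^4}$, because $a$ is divergence free. Therefore
\begin{equation}\label{control}
\|(f^\eps-\mu,E,B)\|_{X^4}+\|(\rho,j,a)\|_{H^4}+\eps^{-1}\|\nabla a\|_{H^4}\le C_\kappa N .
\end{equation}
Since $H^4(\T^3)$ is an algebra, $\mu\in H^6_5$ and $|v-\hat v|\le\eps|v|^2$, the definitions of $G$ and $R$ then give
\begin{equation}\label{errors}
\|G\|_{H^4_4}+\|R\|_{H^0_2}\le C_\kappa(\eps+N)N .
\end{equation}

\begin{proposition}[Growth is driven by low frequencies]\label{p-energy}
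There are $\kappa,K,\theta_0,C>0$ such that, whenever $\eps\le\theta_0$ and $N\le\theta_0$,
\begin{equation}\label{energy}
\frac d{ds}N^2\le\sigma N^2+C\|\Pi_K\rho\|_{L^2}\|\Pi_Kj\|_{L^2}.
\end{equation}
\end{proposition}

\begin{proof}
We have $\|\nabla\phi\cdot\nabla\mu\|_{4,\kappa}\le C_0\|\nabla\phi\|_{H^4}\le C_0\kappa N$. Lemma \ref{l-transport} applied to \eqref{eq-g}, together with \eqref{control} and \eqref{errors}, thus yields
\[
\frac12\frac d{ds}\|g\|_{4,\kappa}^2\le\big(C_0\kappa+C_\kappa(\eps+N)\big)N^2 .
\]
Next we take the $H^4$ scalar product of \eqref{eq-a} with $\partial_sa$, which is orthogonal to gradients:
\[
\frac{\kappa^2}2\frac d{ds}W^2=\kappa^2\Big(\int\hat vg\,dv,\partial_sa\Big)_{H^4}\le C_0\kappa^2\|g\|_{4,\kappa}W\le C_0\kappa N^2 .
\]
Finally, $\Delta\partial_s\phi=\nabla\cdot j$. Separating the modes $|k|>K$ from the others, we find
\[
\frac12\frac d{ds}\|\nabla\phi\|_{H^4}^2=(\nabla\phi,j)_{H^4}\le K^{-1}\|\rho\|_{H^4}\|j\|_{H^4}+C_K\|\Pi_K\rho\|_{L^2}\|\Pi_Kj\|_{L^2}.
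\]
The three inequalities and \eqref{control} give
\[
\frac d{ds}N^2\le\big(C_0\kappa+C_\kappa(\eps+N+K^{-1})\big)N^2+C_{\kappa,K}\|\Pi_K\rho\|_{L^2}\|\Pi_Kj\|_{L^2}.
\]
Choose $\kappa$ with $C_0\kappa\le\sigma/2$, and then $K$ and $\theta_0$ with $C_\kappa(2\theta_0+K^{-1})\le\sigma/2$.
\end{proof}

\subsection{Nonlinear instability}

We now prove Theorem \ref{t-classical}, keeping $\kappa$ and $K$ fixed as in Proposition \ref{p-energy}.

\medskip
\noindent\emph{Backward decay.} Let $\theta\le\theta_0$, and suppose that $\eps\le\theta$ and that $N\le\theta$ on $[0,T]$. Put $Y=e^{-2\sigma s}N^2$. By \eqref{energy}, the bound $\|\Pi_Kj\|_{L^2}\le CN$ and Young's inequality,
\[
Y'+\frac\sigma2Y\le Ce^{-2\sigma s}\|\Pi_K\rho\|_{L^2}^2 .
\]
We integrate, and then use \eqref{linear} and \eqref{errors}:
\[
\sup_{[0,T]}Y+\int_0^TY\,ds\le C\Big(\eta^2+\int_0^Te^{-2\sigma s}\|\Pi_K\rho\|_{L^2}^2\,ds\Big)\le C_1^2\Big(Y(T)+\theta^2\int_0^TY\,ds\Big),
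\]
where $C_1\ge1$ does not depend on $\theta$. Fix $\theta=\min(\theta_0,1/C_1)$. The last term is then absorbed by the left side, and we obtain
\begin{equation}\label{backward}
N(s)\le C_1e^{-\sigma(T-s)}N(T),\qquad0\le s\le T .
\end{equation}

\medskip
\noindent\emph{The escape time.} Let $\eps\le\theta$, let $\eta$ be so small that $N(0)<\theta$, and set
\[
T_*:=\sup\{T<T_{\max}:\ N\le\theta\text{ on }[0,T]\}.
\]
Taking $s=0$ in \eqref{backward} gives $T_*\le\sigma^{-1}\log(C_1\theta/N(0))$. By \eqref{control} and Lemma \ref{l-local}, it follows that $T_*<T_{\max}$ and $N(T_*)=\theta$.

Define $L$ by $C_1^2e^{-\sigma L}=1/2$. By \eqref{energy} and \eqref{control} we have $\theta\le e^{CT_*}N(0)$, so $T_*\ge L$ for small $\eta$. We apply Gronwall's lemma to \eqref{energy} on $[T_*-L,T_*]$:
\[
\theta^2\le e^{\sigma L}N(T_*-L)^2+CLe^{\sigma L}\max_{[T_*-L,T_*]}\|\Pi_K\rho\|_{L^2}\|\Pi_Kj\|_{L^2}.
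\]
By \eqref{backward}, the first term on the right is at most $\theta^2/2$. The maximum is therefore bounded below by a positive constant. Let $s_*$ be a time at which it is attained. Both factors are at most $C\theta$, so both are bounded below at $s_*$. We have found $\eta_0,c_0,C>0$ such that, for all $\eps\le\theta$ and $\eta\le\eta_0$,
\begin{equation}\label{escape}
s_*\le C|\log\eta|,\qquad N(s_*)\le\theta,\qquad \|\Pi_K\rho(s_*)\|_{L^2}\ge c_0,\qquad \|\Pi_Kj(s_*)\|_{L^2}\ge c_0 .
\end{equation}

\medskip
\noindent\emph{Conclusion.} Take $\eta=\eps^{p+1}$ and $s_\eps=s_*$. Since $h$ is smooth and compactly supported, \eqref{small} holds for small $\eps$. (For the remaining $\eps$, take the stationary solution and $s_\eps=0$.) We have $\|\Pi_Ku\|_{L^2}\le C\|u\|_{H^{-S'}}$ for any $u$, and $\|\Pi_K\rho\|_{L^2}\le K\|\Pi_KE\|_{L^2}$ by Gauss's law. Thus \eqref{escape} bounds the last three quantities in \eqref{large} from below.

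For the first one, \eqref{escape} provides a mode $0<|k|\le K$ with $|\rho_k(s_*)|\ge c_1$, where $c_1>0$ is a constant. Let $\chi\in C_c^\infty(\R^3;[0,1])$ be equal to $1$ for $|v|\le r$. Splitting the integral that defines $\rho_k$ by means of $\chi$ and $1-\chi$, we get
\[
c_1\le\|e^{-ik\cdot y}\chi(v)\|_{H^{S'}}\|f^\eps(s_*)-\mu\|_{H^{-S'}}+Cr^{-1/2}\|f^\eps(s_*)-\mu\|_{H^0_2}.
\]
The last term is at most $Cr^{-1/2}\theta$, which is less than $c_1/2$ for a fixed large $r$. Theorem \ref{t-classical} follows. \qed

\section{Invalidity of the quasineutral limit}\label{s-quasineutral}

As in \cite{HKH,HKN}, we rescale unstable solutions that live on a torus $\T^3_M=\R^3/M\Z^3$. We let the period vary slightly with $\eps$, so as to reach all small $\eps$. The first step is Penrose's criterion \cite{Pen}, whose proof we include.

\begin{lemma}\label{l-penrose}
Under the sharp Penrose instability condition, there are $M_0>0$, $q_0\in\Z^3\setminus\{0\}$ and $\lambda_0$ with $\Re\lambda_0>0$ such that $\D(2\pi q_0/M_0,\lambda_0)=0$.
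\end{lemma}

\begin{proof}
For $\Im z>0$ let $\Gamma(z)=\int_\R\mu_e'(r)(r-z)^{-1}dr$. Since $\mu_e'$ is $C^1$ and integrable, the Plemelj formula shows that $\Gamma$ extends continuously to the real axis, where $\Im\Gamma=\pi\mu_e'$. For $\bar r\in I$, an integration by parts identifies $\Gamma(\bar r)$ with the integral in \eqref{sharp}. Hence $\Re\Gamma>0$ on a rectangle $\{\Re z\in J,\ 0<\Im z<d\}$, where $J$ is an open interval containing $I$.

If $\Im\Gamma$ had no zero in this rectangle, it would have a constant sign there, and $\mu_e$ would be monotone on $J$. Having a local minimum on $I$, it would be constant on a larger interval, which is excluded. So $\Gamma(z)=\xi^2$ for some $\xi>0$ and $\Im z>0$. By \eqref{disp}, this means that $\D(\xi e,-i\xi z)=0$.

By Hurwitz's theorem, the set of $k\ne0$ for which $\D(k,\cdot)$ has a zero in $\{\Re\lambda>0\}$ is open. Being non-empty, it meets $2\pi\mathbb Q^3$.
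\end{proof}

We apply Section \ref{s-classical} on $\T^3_M$, endowed with the measure of total mass one, with $k_0=2\pi q_0/M$. Let us check that the constants are uniform for $M$ close to $M_0$. Choose $\sigma$ as in \eqref{line} for the period $M_0$. In Proposition \ref{p-energy}, the period enters only through the Sobolev constants and the lowest frequency $2\pi/M$, so the same $\kappa,K,\theta_0,C$ serve for all $M\in[M_0,2M_0]$.

Proposition \ref{p-linear} then involves the frequencies $2\pi q/M$ for $q$ in a fixed finite set. By \eqref{disp}, $\D$ is continuous, and $\D(k,\sigma+i\tau)\to1$ as $|\tau|\to\infty$, uniformly for bounded $k$. Hence the lower bound \eqref{line} is uniform for these frequencies when $M$ is close to $M_0$. Finally, by Hurwitz's theorem, $\D(2\pi q_0/M,\cdot)$ has a zero that tends to $\lambda_0$ as $M\to M_0$. Consequently \eqref{escape} holds with constants independent of $M$, for $M\ge M_0$ close to $M_0$.

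For small $\eps$, take
\[
M=\frac1{\eps\lfloor1/(\eps M_0)\rfloor},\qquad \eta=\eps^{p+S+2},\qquad t_\eps=\eps s_*=\mathcal O(\eps|\log\eps|).
\]
Then $M\ge M_0$, $M\to M_0$, and $1/(\eps M)$ is an integer. So \eqref{scaling} defines a smooth solution of \eqref{qnVM} on $\T^3\times\R^3$, with $f_\eps\ge0$. For its initial data, the left side of \eqref{small} is at most $C\eta\eps^{-S-1}\le\eps^p$. The change of variables preserves normalized $L^2$ norms. The required lower bounds therefore follow from \eqref{escape} exactly as at the end of Section \ref{s-classical}, with $S'=0$. Theorem \ref{t-quasineutral} is proved. \qed

\appendix
\section{Local solutions}

We recall the proof of Lemma \ref{l-local}. It uses only Lemma \ref{l-transport} with $\kappa=1$, and the fact that the free Maxwell flow is unitary on $H^n$. Fix $\eps$, let $n\ge5$ with $\nabla\mu\in H^n_4$, and write $U=(f,E,B)$ with $f=f^\eps-\mu$. Starting from $U^0\equiv U(0)$, define $U^{i+1}$ as the solution, with data $U(0)$, of the linear equations
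\begin{gather*}
\partial_sf^{i+1}+\hat v\cdot\nabla_yf^{i+1}+F^i\cdot\nabla_vf^{i+1}=-F^i\cdot\nabla\mu,\\
\eps\partial_sB^{i+1}+\nabla\times E^{i+1}=0,\qquad -\eps\partial_sE^{i+1}+\nabla\times B^{i+1}=\eps\int\hat vf^i\,dv .
\end{gather*}
Then $\frac d{ds}\|U^{i+1}\|_{X^n}\le C\|U^i\|_{X^n}(1+\|U^{i+1}\|_{X^n})$, so the iterates are bounded in $X^n$ for a time that depends only on $\|U(0)\|_{X^n}$. The difference $f^{i+1}-f^i$ solves the transport equation with source $-(F^i-F^{i-1})\cdot\nabla_v(\mu+f^i)$. The same estimates at order $n-1$ give
\[
\|(U^{i+1}-U^i)(s)\|_{X^{n-1}}\le C\int_0^s\|U^i-U^{i-1}\|_{X^{n-1}}\,ds' .
\]
Thus the iterates converge in $X^{n-1}$ to a solution, which is unique by the same computation. It is bounded and weakly continuous in $X^n$. The bound on the iterates, started from any time and in either direction, makes its norm upper semicontinuous, so it is strongly continuous. The constraints $\nabla\cdot E=\rho$ and $\nabla\cdot B=0$ are propagated, the first because $\partial_s\rho+\nabla\cdot j=0$. The function $f^\eps$ is constant along characteristics, hence non-negative.

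For $n\ge5$, consider again the terms containing $F$ in the proof of Lemma \ref{l-transport}. Those with at most one derivative on $F$ involve only $\|(E,B)\|_{H^3}\|u\|_{H^n_4}$, and the others only $\|(E,B)\|_{H^n}\|u\|_{H^{n-1}_4}$. Hence
\[
\frac d{ds}\|U\|_{X^n}\le C\big(1+\|U\|_{X^{n-1}}\big)\|U\|_{X^n}.
\]
By induction on $n$, a bound in $X^4$ on a bounded time interval implies a bound in each admissible $X^n$, and the solution can then be continued. \qed

\end{document}
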